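\documentclass[leqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
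\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar\partial}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}

\title{$G_2$--instantons with prescribed holonomy\\ over extra-twisted connected sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that every compact connected semi-simple Lie group is the holonomy group of an unobstructed $G_2$--instanton over a compact $7$--manifold with holonomy $G_2$. One extra-twisted connected sum serves for all groups, provided its neck is made long enough. The instantons are glued from $\SU(2)$--instantons over the two halves, distributed according to a two-colouring of the Dynkin diagram. The Lagrangian transversality condition of S\'a Earp and Walpuski then holds because $2/3$ is not an algebraic integer.
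\end{abstract}

\section{Introduction}

Let $Y$ be a compact $7$--manifold with a torsion-free $G_2$--structure $\phi$, and set $\psi:=*\phi$. A connection $A$ on a $G$--bundle over $Y$ is a \textbf{$G_2$--instanton} if $F_A\wedge\psi=0$. It is \textbf{irreducible and unobstructed} if its deformation operator \eqref{eq:L} is surjective. These are the connections which Donaldson and Thomas proposed to count \cite{DT98,DS11}. They also appear in the heterotic system, see, e.g., \cite{Het26}, where the gauge groups of physical interest are $E_8\times E_8$ and $\mathrm{Spin}(32)/\Z_2$.

A basic existence question is which groups $G$ occur. The structure group of any connection can be enlarged, so the question should be asked about the holonomy group. For instantons over $S^4$ the answer goes back to Atiyah, Hitchin and Singer \cite{AHS78}. Much less is known over compact manifolds with holonomy $G_2$. The Levi-Civita connection is an example with $G=G_2$. Further examples come from gluing: over generalised Kummer constructions \cite{Wal13}, over Joyce--Karigiannis manifolds \cite{Pla24}, and over twisted connected sums \cite{Wal16,MNS21}, the last by the method of S\'a Earp and Walpuski \cite{SW15}. The examples worked out in these articles have structure group $\SO(3)$. We know of no earlier example with holonomy $F_4$, $E_6$, $E_7$ or $E_8$, and of no construction of unobstructed instantons whose holonomy groups have unbounded rank. The following theorem answers the question for all semi-simple groups.

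\begin{theorem}\label{thm:main}
There are a compact simply-connected $7$--manifold $Y$ and a family $(\phi_T)_{T\geq T_0}$ of torsion-free $G_2$--structures on $Y$ with holonomy $G_2$ which have the following property. Let $G$ be a non-trivial compact connected semi-simple Lie group and let $N\in\N$. Then there is a $T_1\geq T_0$ such that, for every $T\geq T_1$, at least $N$ pairwise non-isomorphic $G$--bundles over $(Y,\phi_T)$ carry an irreducible and unobstructed $G_2$--instanton with holonomy group exactly $G$.
\end{theorem}

\begin{remark}
The threshold $T_1$ depends on $G$ and $N$. Any finite list of groups is therefore realised over a single metric, but we do not claim this for all groups at once. Being unobstructed, the instantons persist over all nearby torsion-free $G_2$--structures.
\end{remark}

\begin{remark}
No single $Y$ can serve for all compact connected groups. If the holonomy group of a $G_2$--instanton over a simply-connected $Y$ has a centre of dimension $k$, then the central part of the curvature provides $k$ independent harmonic $2$--forms, and so $k\leq b_2(Y)$.
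\end{remark}

The proof rests on the idea of \cite{SW15}. If $Y$ is glued from two asymptotically cylindrical halves $Y_\pm$, then the instantons over $Y_\pm$ trace out two Lagrangians in the moduli space of the cross-section, and transverse intersection points yield instantons over $Y$. In \cite{Wal16,MNS21} the Lagrangians lie in a moduli space of stable bundles over a $K3$ surface $\Sigma$, where intersections are difficult to locate even in rank two. We use connections which are \emph{flat} on the cross-section $T^2\times\Sigma$. The Lagrangians then become affine subspaces of $\Hom(\R^2,\ft)$, with $\ft$ a Cartan subalgebra.

Colour the Dynkin diagram of $G$ with $+$ and $-$ so that adjacent nodes have different colours. The subgroups $\SU(2)\subset G$ attached to the nodes of one colour commute. Over $Y_\pm$ we place one $\SU(2)$--instanton in each subgroup of colour $\pm$, and add an abelian instanton. The holonomy around the circle factor of $Y_\pm$ removes the infinitesimal deformations in all the other root spaces, so only a problem of rank one needs to be solved over each half. We solve it with the resolutions by weighted forms from \cite[Section 4]{SW15}. The two Lagrangians are transverse if $2\cos\vartheta$ is not an eigenvalue of $2-C$, where $C$ is the Cartan matrix and $\vartheta$ is the angle between the two circle factors. An ordinary twisted connected sum \cite{Kov03,CHNP15} has $\vartheta=\pi/2$, and then the condition fails whenever the rank is odd. We construct an extra-twisted connected sum with $\cos\vartheta=1/3$, for which it never fails.

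\begin{remark}
Extra-twisted connected sums are due to Crowley, Goette and Nordstr\"om \cite{CGN,Nor23,GN}. Our building block is a variant of the triple cover of a quadric used in \cite{GN}, combined with the reducible pencils of \cite{CHNP13}. The Hermitian--Yang--Mills metrics on line bundles in Section~\ref{sec:line} are those of Jacob and Walpuski \cite{JW18}. Deforming a sum of line bundles by an extension class is familiar from the study of stability walls \cite{AGLO09}. The two-colouring is classical in the theory of Coxeter elements \cite{Ste59}, and the matching of flat connections along a torus is modelled on the three-dimensional picture, see, e.g., \cite{KK93}.
\end{remark}

\paragraph{Outline}
Section~\ref{sec:etcs} constructs $(Y,\phi_T)$. In Section~\ref{sec:gluing} we prove Theorem~\ref{thm:dynkin}, which produces instantons with arbitrary semi-simple holonomy from certain rank one data over $Y_\pm$, called seeds. In Section~\ref{sec:hol} we obtain seeds from holomorphic line bundles over the building blocks. Theorem~\ref{thm:main} is the combination of Theorem~\ref{thm:dynkin} and Proposition~\ref{prop:seed}.

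\paragraph{Conventions}
On an asymptotically cylindrical (ACyl) manifold with cylindrical coordinate $t$, a section \textbf{decays} if it and all its derivatives are $O(e^{-\delta t})$ for some $\delta>0$. The H\"older space with weight $e^{-\delta t}$ is denoted by $C^{k,1/2}_{-\delta}$. We use the standard Fredholm theory in these spaces \cite{LM85}, as summarised in \cite[Section 3.1]{SW15}. HYM stands for Hermitian--Yang--Mills, that is, $F^{0,2}=0$ and $\Lambda F=0$.

\section{The extra-twisted connected sum}\label{sec:etcs}

\subsection{Gluing ACyl $G_2$--manifolds at an angle}

\begin{definition}
A \textbf{building block of order three} is a smooth projective $3$--fold $Z$ with a morphism $z\colon Z\to\PP^1$ and an automorphism $\gamma$ of order three such that the fibre $\Sigma:=z^{-1}(0)$ is a smooth anti-canonical $K3$ surface, $\gamma$ fixes $\Sigma$ pointwise, and $z\circ\gamma=e^{2\pi i/3}z$.
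\end{definition}

Set $V:=Z\setminus\Sigma$ and write $z=e^{-t-i\alpha}$ near $\Sigma$. An equivariant smooth trivialisation of the fibration identifies the end of $V$ with a half-cylinder over $(\R/2\pi\Z)\times\Sigma$, on which $\gamma$ acts by $\alpha\mapsto\alpha-2\pi/3$. We extend $t$ to a smooth $\gamma$--invariant function on $V$.

\begin{theorem}[{Haskins--Hein--Nordstr\"om \cite[Theorems D and E]{HHN15}}]\label{thm:hhn}
Let $(\omega_I,\omega_J,\omega_K)$ be a hyperk\"ahler structure on $\Sigma$ with $\omega_J+i\omega_K$ holomorphic. Let $\kappa$ be a $\gamma$--invariant K\"ahler class on $Z$ with $\kappa|_\Sigma=[\omega_I]$. Then $V$ has a $\gamma$--invariant Calabi--Yau structure $(\omega,\Omega)$ with $[\omega]=\kappa|_V$ which, on the end, agrees with
\[
\bigl(\rd t\wedge\rd\alpha+\omega_I,\ (\rd\alpha-i\,\rd t)\wedge(\omega_J+i\omega_K)\bigr)
\]
up to exterior derivatives of decaying forms.
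\end{theorem}

The invariance follows from the uniqueness part of their result, as in \cite{Nor23,GN}. Let $\beta$ be the coordinate on $\R$ and let $\Z$ act on $\R\times V$ by $(\beta,v)\mapsto(\beta+2\pi\sqrt8/3,\gamma v)$. The quotient
\begin{equation}\label{eq:half}
Y_Z:=(\R\times V)/\Z,\qquad \phi:=\rd\beta\wedge\omega+\operatorname{Re}\Omega,
\end{equation}
is an ACyl $G_2$--manifold. It is triply covered by $S^1\times V$, where the circle has length $2\pi\sqrt8$. Every $\gamma$--invariant object over $V$ descends to $Y_Z$, and we keep the same name for it. The cross-section of $Y_Z$ is $T^2\times\Sigma$ with $T^2=\R^2/\Gamma$, where $\Gamma$ is spanned, in the coordinates $(\alpha,\beta)$, by $2\pi(1,0)$ and $2\pi(-1/3,\sqrt8/3)$. The limit of $\phi$ is
\begin{equation}\label{eq:limit}
\rd t\wedge(\rd\alpha\wedge\rd\beta+\omega_K)+\rd\beta\wedge\omega_I+\rd\alpha\wedge\omega_J.
\end{equation}

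\begin{definition}
Two building blocks $Z_\pm$ of order three, equipped with data as in Theorem~\ref{thm:hhn}, \textbf{match} if $\Sigma_+$ and $\Sigma_-$ are identified as smooth manifolds in such a way that
\begin{equation}\label{eq:rot}
\omega_I^-=\tfrac13\omega_I^++\tfrac{\sqrt8}3\omega_J^+,\qquad
\omega_J^-=\tfrac{\sqrt8}3\omega_I^+-\tfrac13\omega_J^+,\qquad
\omega_K^-=-\omega_K^+.
\end{equation}
\end{definition}

Given a matching pair, set $Y_\pm:=Y_{Z_\pm}$ and identify the two tori by
\[
\alpha_-=-\tfrac13\alpha_++\tfrac{\sqrt8}3\beta_+,\qquad \beta_-=\tfrac{\sqrt8}3\alpha_++\tfrac13\beta_+.
\]
This reflection exchanges the two generators of $\Gamma$. From now on we regard $\R^2$ as one plane with two orthonormal coordinate systems. The vectors $m_\pm:=2\pi\del_{\alpha_\pm}$ form a basis of $\Gamma$, the vectors $\ell_\pm:=2\pi\sqrt8\,\del_{\beta_\pm}=m_\pm+3m_\mp$ lie in $\Gamma$, and
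\begin{equation}\label{eq:angle}
\rd\alpha_\pm(\del_{\alpha_\mp})=-\tfrac13,\qquad \rd\alpha_\pm(\ell_\mp)\neq0.
\end{equation}
By \eqref{eq:rot}, the two forms \eqref{eq:limit} agree if $t_-=2T+1-t_+$. Thus $Y_\pm$ match in the sense of \cite[Section 2.1]{SW15}. Gluing the regions $\{t_\pm\leq T+1\}$ gives a compact manifold $Y$, and for $T\geq T_0$ Kovalev's theorem \cite[Theorem 5.34]{Kov03}, in the form \cite[Theorem 2.4]{SW15}, provides a torsion-free $G_2$--structure $\phi_T$ which is $O(e^{-\delta T})$--close to the spliced one.

If $V_\pm$ are simply-connected, then $\pi_1(Y_\pm)=\Gamma/\Z m_\pm$, and $Y$ is simply-connected by van Kampen's theorem. In this case $\phi_T$ has holonomy $G_2$ \cite[Proposition 10.2.2]{Joy00}.

\subsection{A matching pair of building blocks}

\begin{prop}\label{prop:blocks}
There is a matching pair of building blocks of order three, each of which has the following properties:
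\begin{itemize}
\item[(B1)] $H^q(Z,\cO)=0$ for $q>0$, and $V$ is simply-connected and has no non-zero parallel $1$--form.
\item[(B2)] The fibre $z^{-1}(\infty)$ has a $\gamma$--invariant component $D$ which is a smooth cubic surface in $\PP^3$, with $\gamma$ acting by $\diag(1,1,1,e^{2\pi i/3})$.
\item[(B3)] The number $\mu:=\int_D\kappa^2\big/\int_\Sigma\kappa^2$ is irrational and lies in $(0,\frac12)$.
\end{itemize}
\end{prop}

\begin{proof}
\setcounter{step}{0}
We use the basic theory of $K3$ surfaces freely \cite{Huy16}. Fix $p>q>0$ with $p/q$ irrational.

\begin{step}
There are hyperk\"ahler structures related by \eqref{eq:rot} such that $\Pic(\Sigma_\pm)=\Z e_\pm\oplus\Z f_\pm$, with $e_\pm^2=f_\pm^2=0$, $e_\pm\cdot f_\pm=3$ and $[\omega_I^\pm]=pe_\pm+qf_\pm$.
\end{step}

Write the $K3$ lattice as $P\oplus P'$, where $P$ is a sum of two hyperbolic planes with standard bases $(a_1,b_1)$ and $(a_2,b_2)$. Set
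\[
e_+:=a_1,\quad f_+:=3b_1+b_2,\quad e_-:=a_2,\quad f_-:=b_1+3b_2,
\]
and
\[
k_\pm:=pe_\pm+qf_\pm,\qquad j_\pm:=(3k_\mp-k_\pm)/\sqrt8.
\]
Then $k_\pm^2=j_\pm^2=6pq$ and $k_\pm\cdot j_\pm=0$. The lattice $P'$ has signature $(1,17)$. Choose $k'\in P'\otimes\R$ of square $6pq$ which is not orthogonal to any non-zero element of $P'$.

An integral class orthogonal to $k'$ lies in $P$. If it is also orthogonal to $j_\pm$, then it is orthogonal to both $3e_\mp-e_\pm$ and $3f_\mp-f_\pm$, because $p/q$ is irrational. The orthogonal complement of these two vectors in $P$ is the primitive sublattice $\Z e_\pm\oplus\Z f_\pm$.

By the surjectivity of the period map there is a marked $K3$ surface $\Sigma_+$ with period $j_++ik'$. Its Picard lattice is $\Z e_+\oplus\Z f_+$, which has no class of square $-2$. After changing the sign of the marking if necessary, $k_+$ is therefore a K\"ahler class. Yau's theorem yields a hyperk\"ahler structure with classes $(k_+,j_+,k')$. The matrix in \eqref{eq:rot} lies in $\SO(3)$, so it defines a second hyperk\"ahler structure. Its classes are $(k_-,j_-,-k')$, and $\Pic(\Sigma_-)$ is as asserted.

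\begin{step}
We construct $Z$, dropping the subscript $\pm$.
\end{step}

The classes $e$ and $f$ define base-point free elliptic pencils. Choose bases $(u_0,u_1)$ and $(v_0,v_1)$ of their sections such that $C_1:=\{u_0=0\}$ and $C_2:=\{v_0=0\}$ are smooth. The ample class $e+f$ is primitive, has square $6$, and has degree $3$ on every elliptic curve. By \cite{SD74} it embeds $\Sigma$ in $\PP^4$ as the intersection of a quadric and a cubic. The four products $u_iv_j$ are linearly independent; complete them to a system of coordinates by a section $y$. The quadric is then the cone over $\PP^1\times\PP^1$, and its vertex does not lie on $\Sigma$. Denote the cubic by $F(u_iv_j,y)$.

Consider the $\PP^3$--bundle over $\PP^1$ with base coordinates $u_0,u_1$ of class $\sF$, and fibre coordinates $v_0,v_1$ of class $\sH-\sF$ and $y,w$ of class $\sH$. Its nef cone is spanned by $\sH$ and $\sF$, and its anti-canonical class is $4\sH$. The $\PP^2$--bundle $\{w=0\}$ is a small resolution of the quadric cone and contains $\Sigma$. The hypersurface
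\[
X:=\{w^3=F(u_iv_j,y)\}
\]
is a triple cover of this $\PP^2$--bundle branched along $\Sigma$, so it is smooth. The class $-K_X=\sH$ is nef with $\sH^3=6$. Hence $X$ is weak Fano. In particular it is simply-connected and $H^q(X,\cO)=0$ for $q>0$, see \cite[Section 4]{CHNP13}.

Identify $\Sigma$ with $X\cap\{w=0\}$. Let $Z$ be obtained from $X$ by blowing up first $C_1$ and then the strict transform of $C_2$. Denote the exceptional classes by $E_1$ and $E_2$. The first blow-up separates $\Sigma$ from $\{u_0=0\}$ and the second separates it from $\{v_0=0\}$. Let $D$ and $D'$ be the strict transforms of these two divisors. Then $z:=w/(u_0v_0)$ is a morphism with fibre $\Sigma\sim-K_Z$ over $0$ and fibre $D+D'$ over $\infty$. The map $w\mapsto e^{2\pi i/3}w$ lifts to the required automorphism $\gamma$.

\begin{step}
We verify (B1), (B2) and (B3).
\end{step}

Neither blow-up changes $\{u_0=0\}$. Thus $D$ is the cyclic triple cover of a plane branched along the smooth cubic $C_1$, which proves (B2).

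Blowing up does not change $\pi_1$ or $H^q(\cO)$. A general exceptional fibre meets $\Sigma$ once, transversely, so the meridian of $\Sigma$ is contractible in $V$. Hence $V$ is simply-connected. A parallel $1$--form on $V$ is therefore the differential of a pluriharmonic function. This function is constant on the compact surfaces $D$ and $D'$, which meet transversely at a general point of $\{u_0=v_0=0\}$. The form vanishes at such a point, and hence everywhere. This proves (B1).

For $0<\varepsilon_2\ll\varepsilon_1\ll1$ the class
\[
\kappa:=(q+\varepsilon_2)\sH+(p-q+\varepsilon_1-\varepsilon_2)\sF-\varepsilon_1E_1-\varepsilon_2E_2
\]
is K\"ahler and $\gamma$--invariant. It restricts to $pe+qf$ on $\Sigma$, and to $q+\varepsilon_2-\varepsilon_1$ times the hyperplane class on $D$. Therefore
\[
\mu=\frac{(q+\varepsilon_2-\varepsilon_1)^2}{2pq}<\frac12,
\]
and $\mu$ is irrational for a suitable choice of $\varepsilon_2$.
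\end{proof}

For the rest of the article, $Z_\pm$, $Y_\pm$ and $(Y,\phi_T)$ are those given by Proposition~\ref{prop:blocks}.

\section{Gluing $G_2$--instantons along a Dynkin diagram}\label{sec:gluing}

\subsection{The gluing theorem}

The deformation operator of a $G_2$--instanton $A$ acts on pairs consisting of a $0$--form and a $1$--form with values in the adjoint bundle:
\begin{equation}\label{eq:L}
L_A:=\begin{pmatrix}0&\rd_A^*\\ \rd_A&*(\psi\wedge\rd_A)\end{pmatrix}.
\end{equation}
It is formally self-adjoint. An instanton $A$ over an ACyl $G_2$--manifold is \textbf{asymptotic} to a HYM connection $A_\infty$ over the cross-section if $A-A_\infty$ decays with respect to some identification of the bundles over the end, called a \textbf{framing}. Let $\cT_A$ be the space of solutions of $L_Au=0$ which are bounded with all derivatives. By \cite[Proposition 3.22]{SW15}, every $u\in\cT_A$ has a translation-invariant limit $\iota(u)\in\ker L_{A_\infty}$, and $u-\iota(u)$ decays.

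\begin{theorem}[{S\'a Earp--Walpuski \cite[Theorem 3.24]{SW15}}]\label{thm:sw}
Let $G$ be compact and semi-simple. Let $A_\pm$ be $G_2$--instantons on $G$--bundles over a matching pair of ACyl $G_2$--manifolds, asymptotic to the same HYM connection $A_\infty$. Suppose that the maps $\iota_\pm$ are injective on $\cT_{A_\pm}$ and that their images intersect trivially. Then, for all sufficiently large $T$, there is an irreducible and unobstructed $G_2$--instanton $A_T$ over $(Y,\phi_T)$.
\end{theorem}

The connection $A_\infty$ is allowed to be reducible. Let $\tilde A_T$ be the connection obtained by cutting off $A_\pm-A_\infty$ over $t_\pm\in[T-1,T]$. The three steps of the proof in \cite{SW15} also give, for some $\delta>0$,
\begin{equation}\label{eq:close}
\|A_T-\tilde A_T\|_{C^1}=O(e^{-\delta T}).
\end{equation}

\subsection{Instantons with flat limit}

In this subsection $Y_Z$ is either of the two halves.

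\begin{lemma}\label{lem:reduce}
Let $B$ be a $\gamma$--invariant HYM connection over $V$, and let $c$ be a parallel $\gamma$--invariant section of the adjoint bundle. Suppose that the $G_2$--instanton $A:=B+c\,\rd\beta$ over $Y_Z$ is asymptotic to a flat connection. Let $u=(\xi,\eta\,\rd\beta+a)\in\cT_A$, with $a(\del_\beta)=0$. Then:
\begin{enumerate}
\item $\iota(u)$ is parallel and $\nabla_\beta u=0$.
\item $\xi$ and $\eta$ are parallel, and $\delbar_Ba^{0,1}=0$ and $\delbar_B^*a^{0,1}=0$ on each slice $\{\beta\}\times V$.
\item If $u$ takes values in a subbundle spanned by parallel sections, then $a=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The limit connection is flat and the cross-section is compact and Ricci-flat. By the Bochner formula $\iota(u)$ is parallel. Consequently $\nabla u$ decays.

Work on the triple cover $S^1\times V$. By \cite[Proposition 3.13]{SW15}, $L_A=\tilde I\nabla_\beta+D_B$. Here $\nabla_\beta=\del_\beta+[c,\cdot\,]$, $\tilde I$ is a parallel complex structure, and
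\begin{equation}\label{eq:D}
D_B(\xi,\eta,a)=\bigl(\rd_B^*a,\ \Lambda\rd_Ba,\ \rd_B\xi-I\rd_B\eta-*(\operatorname{Im}\Omega\wedge\rd_Ba)\bigr).
\end{equation}
The operator $D_B$ anti-commutes with $\tilde I$, and $\nabla_\beta$ commutes with both. Hence every decaying section $v$ satisfies
\[
\|L_Av\|_{L^2}^2=\|\nabla_\beta v\|_{L^2}^2+\|D_Bv\|_{L^2}^2.
\]
Taking $v=\nabla_\beta u$ gives $\nabla_\beta^2u=0$. Integration over the circles then gives $\nabla_\beta u=0$, and so $D_Bu=0$.

Apply $\rd_B^*$ and $\rd_B^*I$ to the last entry of \eqref{eq:D}. Since $B$ is HYM, this yields $\rd_B^*\rd_B\xi=\rd_B^*\rd_B\eta=0$. As $\nabla u$ decays, we may integrate by parts and conclude that $\xi$ and $\eta$ are parallel. The remaining equations say that $a^{0,1}$ is closed and coclosed, as in \cite[Proposition 3.18]{SW15}.

In the situation of (3), the components of $a$ are ordinary harmonic $1$--forms on $V$ with decaying covariant derivative. They are parallel by the Bochner formula, and they vanish by (B1).
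\end{proof}

Set $H:=\diag(i,-i)\in\su(2)$.

\begin{definition}\label{def:seed}
A \textbf{seed} over $Y_Z$ consists of a $\gamma$--equivariant Hermitian line bundle $M$ over $V$ with an invariant HYM connection, a non-empty bounded open interval $J$, and invariant HYM $\SU(2)$--connections $(B_\tau)_{\tau\in J}$ on $M\oplus M^{-1}$, such that the following hold over $Y_Z$:
\begin{itemize}
\item[(S1)] In a suitable framing, the connection on $M$ is asymptotic to $\rd+i\theta$. Here $\theta$ is a constant $1$--form on $T^2$ with $\theta(\del_\alpha)=-\mu$ and $\theta(\ell)\in2\pi\Z$, where $\ell=2\pi\sqrt8\,\del_\beta$.
\item[(S2)] In the induced framing, $B_\tau$ is asymptotic to $\rd+(\theta+\tau\,\rd\alpha)\otimes H$.
\item[(S3)] $B_\tau$ has holonomy $\SU(2)$, and $\iota$ is injective on $\cT_{B_\tau}$.
\end{itemize}
\end{definition}

\subsection{From seeds to instantons with holonomy $G$}

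\begin{theorem}\label{thm:dynkin}
If $Y_+$ and $Y_-$ both admit seeds, then $(Y,\phi_T)$ has the property stated in Theorem~\ref{thm:main}.
\end{theorem}

We first fix some notation. Passing to a quotient by a finite central subgroup changes neither the adjoint bundle nor the holonomy algebra, so we construct the instantons for simply-connected $G$. Let $\ft\subset\fg$ be a Cartan subalgebra. Roots are regarded as real linear forms $\rho$ on $\ft$, with $X\in\ft$ acting on the root space $\fg_\rho\subset\fg\otimes\C$ by $i\rho(X)$. Let $(\rho_j)_{j\in\Pi}$ be the simple roots, $h_j$ the coroots and $Q$ the coroot lattice, so that $\exp(2\pi Q)=1$. For each $j$ there is a homomorphism $\SU(2)\to G$ sending $H$ to $h_j$. We denote the image of its derivative by $\su(2)_j$.

The Dynkin diagram is a forest. Hence $\Pi=\Pi_+\sqcup\Pi_-$ with no edge inside $\Pi_+$ or inside $\Pi_-$. The subalgebras $\su(2)_j$ with $j\in\Pi_+$ commute, and the only roots in the span of the corresponding simple roots are these roots and their negatives. Denote this set of roots by $R_+$, and define $R_-$ in the same way. Set
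\[
U_\pm:=\operatorname{span}\{h_j:j\in\Pi_\pm\},\qquad W_\pm:=\bigcap_{j\in\Pi_\pm}\ker\rho_j,\qquad Q_\pm:=Q\cap W_\pm.
\]
Then $\ft=U_\pm\oplus W_\pm$, and $Q_\pm$ is a lattice of full rank in $W_\pm$. Let $\pr_\pm\colon\ft\to W_\pm$ be the projection. We regard $\Theta\in\Hom(\R^2,\ft)$ as a flat connection on the trivial $G$--bundle over $T^2\times\Sigma$. The two Lagrangians will be modelled on
\[
\cL_\pm:=(\rd\alpha_\pm\otimes U_\pm)\oplus(\rd\beta_\pm\otimes W_\pm)\subset\Hom(\R^2,\ft).
\]

\begin{lemma}\label{lem:transverse}
$\cL_+\cap\cL_-=\{0\}$.
\end{lemma}

\begin{proof}
Let $\Theta$ lie in the intersection and write $\Theta(\del_{\alpha_\pm})=\sum_{j\in\Pi_\pm}y_jh_j$. For $j\in\Pi_\pm$ we have $\rho_j\circ\Theta=2y_j\,\rd\alpha_\pm$. Evaluating on $\del_{\alpha_\mp}$ and using \eqref{eq:angle} gives
\[
\sum_{k\in\Pi_\mp}\rho_j(h_k)\,y_k=-\tfrac23\,y_j.
\]
With $C=(\rho_j(h_k))$ this reads $(2-C)y=\frac23y$. The eigenvalues of an integer matrix are algebraic integers. Hence $y=0$, and so $\Theta=0$.
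\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dynkin}]
\setcounter{step}{0}
The data of the two seeds carry subscripts $\pm$. For $\tau$ in the open box $\mathcal B:=J_+^{\Pi_+}\times J_-^{\Pi_-}$ define $\Theta_\tau\in\Hom(\R^2,\ft)$ by
\begin{equation}\label{eq:Theta}
\rho_j\circ\Theta_\tau=2(\theta_\pm+\tau_j\,\rd\alpha_\pm)\quad\text{for }j\in\Pi_\pm.
\end{equation}

\begin{step}
There are infinitely many $\tau\in\mathcal B$ such that, for both signs:
\begin{itemize}
\item[(i)] $\pr_\pm\Theta_\tau(\del_{\alpha_\pm})\in Q_\pm+\mu_\pm Q_\pm$.
\item[(ii)] $\rho(\Theta_\tau(\ell_\pm))\notin2\pi\Z$ for every root $\rho\notin R_\pm$.
\item[(iii)] The characters $e^{i\rho\circ\Theta_\tau}$ of $\Gamma$, with $\rho$ a root or zero, are pairwise distinct.
\end{itemize}
\end{step}

Consider the affine map
\begin{equation}\label{eq:affine}
\R^\Pi\to W_+\oplus W_-,\qquad\tau\mapsto\bigl(\pr_+\Theta_\tau(\del_{\alpha_+}),\ \pr_-\Theta_\tau(\del_{\alpha_-})\bigr).
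\end{equation}
Both spaces have dimension $|\Pi|$. If $\dot\tau$ is in the kernel of the linear part, then the corresponding variation of $\Theta_\tau$ lies in $\cL_+\cap\cL_-$, so $\dot\tau=0$ by Lemma~\ref{lem:transverse}. Thus \eqref{eq:affine} is an isomorphism. Since $\mu_\pm$ are irrational, (i) holds on a dense subset of $\mathcal B$.

A root $\rho\notin R_\pm$ involves some $\rho_j$ with $j\in\Pi_\mp$. By \eqref{eq:angle}, $\rho(\Theta_\tau(\ell_\pm))$ is then a non-constant affine function of $\tau$. Similarly, if $\rho\neq\rho'$, then $(\rho-\rho')\circ\Theta_\tau$ is non-constant in $\tau$. Hence (ii) and (iii) hold outside a finite union of affine hyperplanes in $\mathcal B$. This proves the assertion. We fix such a $\tau$ and write $\Theta:=\Theta_\tau$.

\begin{step}
There are $G_2$--instantons $A_\pm$ on $G$--bundles over $Y_\pm$ which are asymptotic to $\Theta$.
\end{step}

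We treat $Y_+$ and omit the subscript from $\alpha,\beta,\theta,\mu,M$; the other half is symmetric. By (i), $\pr_+\Theta(\del_\alpha)=n_+'-\mu n_+$ with $n_+,n_+'\in Q_+$. Let $\nu$ be the constant $1$--form with $\nu(m_+)=2\pi$ and $\nu(m_-)=0$. The form
\[
\Theta-\sum_{j\in\Pi_+}(\theta+\tau_j\,\rd\alpha)\otimes h_j-\theta\otimes n_+-\nu\otimes n_+'
\]
takes values in $W_+$ by \eqref{eq:Theta}, and it vanishes on $\del_\alpha$. Hence it equals $\rd\beta\otimes c$ for some $c\in W_+$. Evaluating on $\ell_+$ and using (S1) gives
\begin{equation}\label{eq:c}
\Theta(\ell_+)-2\pi\sqrt8\,c\in2\pi Q.
\end{equation}

Consider the homomorphism $\SU(2)^{\Pi_+}\times\U(1)\to G$ given by the root subgroups and by $e^{is}\mapsto\exp(sn_+)$. Extension of the structure group turns $(B_{\tau_j})_{j\in\Pi_+}$ and the connection on $M$ into a $\gamma$--invariant HYM connection $B$ on a $G$--bundle over $V_+$. The element $c$ commutes with the image of the homomorphism, so it defines a parallel section. Set
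\[
A_+:=B+c\,\rd\beta.
\]
By (S1) and (S2), $A_+$ is asymptotic to $\Theta-\nu\otimes n_+'$. The remaining term is produced by a gauge transformation $T^2\to\exp W_+$, which we absorb into the framing.

\begin{step}
The instantons $A_\pm$ satisfy the hypotheses of Theorem~\ref{thm:sw}.
\end{step}

By (iii), the parallel sections of the adjoint bundle of $\Theta$ are the constants in $\ft$. By Lemma~\ref{lem:reduce}(1), the limit of an element of $\cT_{A_\pm}$ therefore has the form
\[
(\xi,\ \zeta\,\rd t+\dot\Theta)\quad\text{with}\quad\xi,\zeta\in\ft\quad\text{and}\quad\dot\Theta\in\Hom(\R^2,\ft).
\]
The adjoint bundle of $A_+$ has a parallel splitting corresponding to
\[
\fg=W_+\oplus\bigoplus_{j\in\Pi_+}\su(2)_j\oplus\fm,
\]
where $\fm\otimes\C$ is the sum of the root spaces $\fg_\rho$ with $\rho\notin R_+$. The space $\cT_{A_+}$ splits accordingly, and we apply Lemma~\ref{lem:reduce} to each summand.

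An element of the $\fm$--summand is parallel along the circles of $S^1\times V_+$. The monodromy around these circles is $\Ad\exp(-2\pi\sqrt8\,c)$. By \eqref{eq:c} and (ii) it has no fixed vector in $\fm$, so this summand vanishes.

The $W_+$--summand consists of the constant sections $(\xi,\eta\,\rd\beta_+)$ with $\xi,\eta\in W_+$.

The $\su(2)_j$--summand is $\cT_{B_{\tau_j}}$. By (S3), $\iota$ is injective on it and the parallel sections $\xi$ and $\eta$ vanish. Its limits thus lie in $(\R\,\rd t\oplus\R\,\rd\alpha_+)\otimes h_j$.

The same analysis applies to $A_-$. Consequently $\iota_\pm$ is injective and its image is contained in
\[
\{(\xi,\ \zeta\,\rd t+\dot\Theta):\xi\in W_\pm,\ \zeta\in U_\pm,\ \dot\Theta\in\cL_\pm\}.
\]
These subspaces are unaffected by the reversal of $t$ in the gluing. They intersect trivially because $W_+\cap W_-=\{0\}$, $U_+\cap U_-=\{0\}$ and $\cL_+\cap\cL_-=\{0\}$. We obtain irreducible and unobstructed instantons $A_T$ for all large $T$.

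\begin{step}
For large $T$ the holonomy group of $A_T$ is $G$.
\end{step}

Fix a point of the cross-section, and let $p_T$ be the corresponding point in the middle of the neck. The framings identify the holonomy algebra of $A_T$ at $p_T$ with a subalgebra $\fk_T\subset\fg$. Suppose that $\fk_T\neq\fg$ along a sequence $T\to\infty$. After passing to a subsequence, $\fk_T$ converges in a Grassmannian to a proper subalgebra $\fk$.

By \eqref{eq:close}, the holonomy of $A_T$ around the loop at $p_T$ given by $\lambda\in\Gamma$ converges to $\exp(-\Theta(\lambda))$. Hence $\fk$ is invariant under these elements. By (iii), $\fk\otimes\C$ is the sum of its intersections with $\ft\otimes\C$ and with the root spaces.

Let $j\in\Pi_\pm$. Parallel transport for $A_\pm$ along a $t$--ray converges at infinity in the framing, because $A_\pm-\Theta$ decays and $\Theta(\del_t)=0$. By (S3) and the Ambrose--Singer theorem, some value of $F_{A_\pm}$, transported along a path which ends in the ray through our chosen point, has a limit $X\in\fg$ with non-zero $\fg_{\rho_j}$--component. Transport the corresponding value of $F_{A_T}$ along the same path to $p_T$. The result lies in $\fk_T$. The path has length $O(T)$, so by \eqref{eq:close} the result converges to $X$. Thus $X\in\fk$, and $\fk\otimes\C$ contains $\fg_{\rho_j}$ and its conjugate $\fg_{-\rho_j}$.

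These root spaces, for $j\in\Pi$, generate $\fg\otimes\C$. This is a contradiction. Therefore $\fk_T=\fg$ for large $T$, and the claim follows since $G$ is connected.

\begin{step}
We complete the proof.
\end{step}

The curvatures of $A_\pm$ decay, so \eqref{eq:close} gives
\[
\lim_{T\to\infty}\|F_{A_T}\|_{L^2}^2=\|F_{A_+}\|_{L^2}^2+\|F_{A_-}\|_{L^2}^2.
\]
The $W_\pm$--component of $F_{A_\pm}$ is $-iF_{M_\pm}\otimes n_\pm$. Here $F_{M_\pm}\neq0$, since $V_\pm$ is simply-connected and $M_\pm$ has non-trivial holonomy at infinity. The box $\mathcal B$ is bounded and \eqref{eq:affine} is injective, so each pair $(n_+,n_-)$ arises from only finitely many $\tau$. Hence the limit above is unbounded as $\tau$ runs through the infinite set of Step~1.

Choose $N$ values of $\tau$ with pairwise distinct limits. For large $T$ the resulting instantons have pairwise distinct energies. The energy of a $G_2$--instanton is a fixed multiple of $\int_Y\langle F_A\wedge F_A\rangle\wedge\phi_T$, which depends only on $\phi_T$ and the bundle. The $N$ bundles are therefore pairwise non-isomorphic, and they remain so after dividing $G$ by a finite central subgroup.
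\end{proof}

\section{From holomorphic line bundles over building blocks to seeds}\label{sec:hol}

Let $Z$ be either of the blocks of Proposition~\ref{prop:blocks}. It remains to prove the following.

\begin{prop}\label{prop:seed}
$Y_Z$ admits a seed with $M=\cO_Z(-D)|_V$.
\end{prop}

The existence theorem of \cite{JW18} requires a stable bundle at infinity and so does not apply here. We obtain the connections $B_\tau$ by deforming the reducible connection on $M\oplus M^{-1}$.

\subsection{HYM connections on line bundles}\label{sec:line}

For small $\delta>0$ the scalar Laplacian
\begin{equation}\label{eq:laplace}
\Delta\colon C^{2,1/2}_{-\delta}(V)\oplus\R t\to C^{0,1/2}_{-\delta}(V)
\end{equation}
is an isomorphism, and $\int_V\Delta t\neq0$; see \cite[Proposition 2.7]{HHN15} and \cite[Section 2]{JW18}.

Let $\sigma$ be the meromorphic section of $\cO_Z(-D)$ given by the constant function $1$. It has a simple pole along $D$ and is a frame near $\Sigma$. Start with a $\gamma$--invariant metric for which $|\sigma|=1$ near $\Sigma$. By \eqref{eq:laplace}, a conformal change produces an invariant HYM metric on $M$ such that $\log|\sigma|+\lambda t$ decays for some $\lambda\in\R$.

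Write $\rd^c=i(\delbar-\del)$, so that $\rd^ct=\rd\alpha$ on the end. Wedge the Poincar\'e--Lelong formula with $\omega^2$ and integrate over $V$. Since $F_M\wedge\omega^2=0$, this gives
\[
\int_D\omega^2=-\frac1{2\pi}\lim_{R\to\infty}\int_{\{t=R\}}\rd^c\log|\sigma|\wedge\omega^2=\lambda\int_\Sigma\omega_I^2.
\]
Thus $\lambda=\mu$. In the frame $\sigma/|\sigma|$ the Chern connection is asymptotic to $\rd-i\mu\,\rd\alpha$.

Since $2\mu\notin\Z$, the limit of $M^{\pm2}$ has no parallel sections. For small $\delta$ the operator
\begin{equation}\label{eq:laplace2}
\nabla^*\nabla=2\delbar^*\delbar\colon C^{2,1/2}_{-\delta}(V,M^{\pm2})\to C^{0,1/2}_{-\delta}(V,M^{\pm2})
\end{equation}
is therefore Fredholm of index zero. It is injective by integration by parts, and so it is an isomorphism.

\subsection{Infinitesimal deformations via weighted resolutions}

Let $\cH^1(M^{\pm2})$ be the space of decaying $(0,1)$--forms on $V$ with values in $M^{\pm2}$ which are $\delbar$--closed and $\delbar$--coclosed.

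\begin{prop}\label{prop:modes}
$\cH^1(M^{-2})=0$, and the action of $\gamma$ can be lifted to $M$ in such a way that the invariant part of $\cH^1(M^2)$ has complex dimension one.
\end{prop}

\begin{proof}
We use the following case of \cite[Proposition 4.9]{SW15}. Let $E$ be a holomorphic line bundle over $Z$, trivialised near $\Sigma$, and let $\epsilon\in\R\setminus\Z$. The sheaves on $Z$ of $E$--valued $(0,\bullet)$--forms on $V$ whose coefficients are $O(e^{\epsilon t})$, with all derivatives, form an acyclic resolution of $E(\lfloor\epsilon\rfloor\Sigma)$. The assertion is local near $\Sigma$, and it does not involve the topological side conditions on building blocks in \cite{SW15}.

We have $|\sigma^{\pm2}|\sim e^{\mp2\mu t}$. Hence a form with values in $M^{\pm2}$ is $O(e^{-\delta t})$ for the HYM metric precisely if its coefficients are $O(e^{(\pm2\mu-\delta)t})$. Because $0<2\mu<1$, for small $\delta>0$ such forms resolve
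\[
\cO_Z(-2D)\qquad\text{and}\qquad\cO_Z(2D-\Sigma)=K_Z\otimes\cO_Z(2D),
\]
respectively. By \eqref{eq:laplace2}, each class in $H^1$ has a unique coclosed representative. Together with Serre duality this gives
\[
\cH^1(M^2)\cong H^1(Z,\cO(-2D)),\qquad\cH^1(M^{-2})\cong H^2(Z,\cO(-2D))^*.
\]

The sheaves $\cO_Z$ and $\cO_D$ have no higher cohomology, so $\cO_Z(-D)$ has no cohomology at all. As $D$ is disjoint from $\Sigma$, adjunction gives $\cO_D(-D)\cong K_D^{-1}\cong\cO_D(1)$. The sequence
\[
0\to\cO_Z(-2D)\to\cO_Z(-D)\to\cO_D(-D)\to0
\]
now shows that $H^2(Z,\cO(-2D))=0$ and that $H^1(Z,\cO(-2D))\cong H^0(D,\cO_D(1))=\C^4$.

The last isomorphism is equivariant up to a character of $\Z_3$. By (B2), some character occurs in $\cH^1(M^2)$ with multiplicity exactly one. Twisting the lift to $M$ by a character $\chi$ twists $\cH^1(M^2)$ by $\chi^2$. Every character of $\Z_3$ is a square, so we can arrange that the trivial character has multiplicity one.
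\end{proof}

Fix this lift. The frame $\sigma/|\sigma|$ is an eigenvector of $\gamma$. Hence $e^{ik\beta}\sigma/|\sigma|$ descends to the end of $Y_Z$ for some $k\in\R$ with $2\pi\sqrt8\,k\in2\pi\Z$. In this framing (S1) holds with $\theta=-\mu\,\rd\alpha+k\,\rd\beta$.

\subsection{Proof of Proposition~\ref{prop:seed}}
\setcounter{step}{0}

Let $A_0$ be the HYM connection on $E:=M\oplus M^{-1}$. Let $x\in\cH^1(M^2)$ be a non-zero invariant element, regarded as a strictly upper triangular endomorphism of $E$. Define the $\su(E)$--valued $1$--forms
\[
x_1:=x-x^*,\qquad x_2:=[H,x_1].
\]
Both are $\rd_{A_0}$--coclosed, and $Ix_2$ is a non-zero real multiple of $x_1$. The $A_0$--parallel sections of $\su(E)$ are the multiples of $H$. By Lemma~\ref{lem:reduce} and Proposition~\ref{prop:modes}, every decaying element of $\cT_{A_0}$ over $Y_Z$ is a real linear combination of $(0,x_1)$ and $(0,x_2)$.

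\begin{step}
For small $s\in\R$ there is an invariant HYM connection $B(s)$ on $E$, asymptotic to $(\theta+\tau(s)\,\rd\alpha)\otimes H$, with
\begin{equation}\label{eq:expand}
\|B(s)-A_0-sx_1\|_{C^1}=O(s^2)\qquad\text{and}\qquad\tau(s)=\tau_2s^2+O(s^3),\quad\tau_2\neq0.
\end{equation}
\end{step}

Choose $\delta>0$ so small that $x=O(e^{-2\delta t})$, that $F_{A_0}=O(e^{-2\delta t})$, and that \eqref{eq:laplace} and \eqref{eq:laplace2} are isomorphisms. The operator $\delbar_{A_0}+sx$ is integrable, because $\delbar x=0$ and $x$ is strictly upper triangular.

For small $\tau\in\R$ and an invariant $v\in C^{2,1/2}_{-\delta}(V,i\su(E))$, conjugate this operator by $e^v\diag(e^{\tau t},e^{-\tau t})$. Let $B(s,\tau,v)$ be the unitary connection with the resulting $(0,1)$--part. Its curvature has type $(1,1)$, and
\[
B(s,\tau,0)=A_0+\tau\,\rd^ct\otimes H+se^{2\tau t}x_1.
\]
The form $\rd^ct$ is closed on the end. Hence
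\[
\Phi(s,\tau,v):=i\Lambda F_{B(s,\tau,v)}
\]
defines a smooth map from a neighbourhood of the origin to the invariant part of $C^{0,1/2}_{-\delta}(V,i\su(E))$, and $\Phi(0,0,0)=0$. Up to a non-zero constant, its derivative in $(\tau,v)$ at the origin is
\[
(\tau,v)\mapsto\nabla^*\nabla(v-\tau t\,iH).
\]
This is an isomorphism: by \eqref{eq:laplace} on the diagonal part and by \eqref{eq:laplace2} on the off-diagonal part. The implicit function theorem yields a smooth family of solutions $(\tau(s),v(s))$ of $\Phi=0$. By elliptic regularity $v(s)$ decays with all derivatives. Set $B(s):=B(s,\tau(s),v(s))$.

Since $\delbar^*x=0$, we have $\Phi(s,0,0)=c_0s^2|x|^2\,iH$ with a constant $c_0\neq0$. Therefore $\tau(s)$ and $v(s)$ are $O(s^2)$, which gives the first part of \eqref{eq:expand}. Now integrate the diagonal part of the coefficient of $s^2$ in the equation $\Phi=0$ over $V$. The term containing $v$ drops out. Thus $\tau_2\int_V\Delta t$ is a non-zero multiple of $\|x\|_{L^2}^2$, and $\tau_2\neq0$.

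\begin{step}
For small $s\neq0$ the holonomy group of $B(s)$ is $\SU(2)$.
\end{step}

The holonomy group is connected, because $V$ is simply-connected. If the claim fails along a sequence $s\to0$, then there are $B(s)$--parallel sections $\xi_s$ of $\su(E)$ with $|\xi_s|=|H|$. After passing to a subsequence and changing signs, they converge to $H$ locally uniformly. Since $x_2$ decays and is $\rd_{A_0}$--coclosed, \eqref{eq:expand} and dominated convergence give
\[
0=\frac1s\int_V\langle\xi_s,\rd_{B(s)}^*x_2\rangle\longrightarrow-\int_V\sum_k\langle H,[x_1(\varepsilon_k),x_2(\varepsilon_k)]\rangle=-\|x_2\|_{L^2}^2.
\]
Here $(\varepsilon_k)$ is a local orthonormal frame. This is a contradiction.

\begin{step}
For small $s\neq0$ the map $\iota$ is injective on $\cT_{B(s)}$.
\end{step}

The operator over the cross-section associated with $B(s)$ depends continuously on $s$. Its kernel has constant dimension for small $s$, because $2(\tau(s)-\mu)\notin\Z$. Hence there is a $\delta>0$, independent of $s$, such that $[-\delta,0)$ contains no critical weight. In particular, every element of $\ker\iota$ lies in $C^{1,1/2}_{-\delta}$.

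Suppose that, along a sequence $s\to0$, there are $u_s\in\ker L_{B(s)}$ of unit norm in $C^{1,1/2}_{-\delta}$. The operator $L_{A_0}$ is Fredholm on this space, and $L_{B(s)}\to L_{A_0}$ in norm by \eqref{eq:expand}. A subsequence of $u_s$ therefore converges in $C^{1,1/2}_{-\delta}$ to a non-zero decaying element $u_0\in\cT_{A_0}$.

The bounded sections $(H,0)$ and $(0,H\,\rd\beta)$ lie in $\ker L_{A_0}$. By \eqref{eq:D} and \eqref{eq:expand},
\[
L_{B(s)}(H,0)=-s\,(0,x_2)+O(s^2),\qquad L_{B(s)}(0,H\,\rd\beta)=s\,(0,Ix_2)+O(s^2)
\]
uniformly on $Y_Z$. Both left-hand sides are $L^2$--orthogonal to $u_s$, since $L_{B(s)}$ is formally self-adjoint and $u_s$ decays. Dividing by $s$ and passing to the limit shows that $u_0$ is orthogonal to $(0,x_1)$ and to $(0,x_2)$. But $u_0$ lies in their span, so $u_0=0$. This is a contradiction.

\begin{step}
We complete the proof.
\end{step}

Choose $s_0>0$ such that Steps 1--3 apply for $0<s<s_0$. By \eqref{eq:expand}, the set $\tau((0,s_0))$ contains a non-empty bounded open interval $J$. For each $\tau\in J$ choose an $s\in(0,s_0)$ with $\tau(s)=\tau$, and set $B_\tau:=B(s)$. Then (S2) holds by Step~1, and (S3) holds by Steps 2 and 3. This proves Proposition~\ref{prop:seed}, and with it Theorem~\ref{thm:main}. \qed

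\end{document}
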